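# A short proof of homogenization for the generalized Stefan problem in ergodic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frid, Silva and Versieux homogenized a doubly nonlinear Stefan-type problem with coefficients in an arbitrary ergodic algebra. Their proof uses two-scale Young measures, two-scale compactness in nonseparable algebras, and Minty's method. We give a proof that uses none of these. Strong convergence comes from Rellich's theorem at fixed times, and the flux is identified by one inequality with one test field. We also show that the printed hypothesis on the source term is insufficient, and we repair it.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $Q=\Omega\times(0,T)$. We study the limit $\varepsilon\to0$ in

$$
\begin{gathered}
\partial_t w_\varepsilon-\operatorname{div}\alpha(\tfrac x\varepsilon,x,t,u_\varepsilon,\nabla u_\varepsilon)=f(\tfrac x\varepsilon,x,t,u_\varepsilon),\qquad w_\varepsilon\in\partial\Psi(\tfrac x\varepsilon,x,u_\varepsilon),\\
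u_\varepsilon=0\ \text{ on }\partial\Omega\times(0,T),\qquad w_\varepsilon(x,0)=w_0(\tfrac x\varepsilon,x),
\end{gathered}\tag{1}
$$

where $\alpha=\nabla_\eta\psi$ and $\psi(z,x,t,\lambda,\eta)$ is convex in $\eta$.

**Previous results.** Damlamian [6] homogenized the periodic Stefan problem, and Visintin [12] treated the periodic case of (1). Nandakumaran and Visintin [10] treated a related periodic problem using Fitzpatrick functions and two-scale compactness.

Frid, Silva and Versieux [7, §5] extended Visintin's theorem to every ergodic algebra in the sense of Zhikov and Krivenko [13]. Theirs is the only proof of the general case that I know. It uses:

- two-scale Young measures generated along subnets [3], and their reduction to Dirac masses;
- a sequential two-scale compactness theorem for nonseparable algebras, extending [5];
- a spectral density lemma from [13] and the structure theorem for two-scale limits of gradients;
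- a two-scale Minty argument.

**What is new.** We replace this machinery by two short arguments.

1. *Freeze time.* For almost every $t$, every strong cluster point of $u_\varepsilon(t)$ minimizes the same strictly convex functional. Rellich's theorem and dominated convergence then show that $(u_\varepsilon)$ is Cauchy in $L^2(Q)$.
2. *Use cocoercivity.* The inequality $|\alpha(\xi)-\alpha(\eta)|^2\le L(\alpha(\xi)-\alpha(\eta))\cdot(\xi-\eta)$ compares the true flux directly with the flux of the cell problem. No two-scale limit has to be extracted.

The proof also gives more. We obtain strong convergence in $L^2(Q)$, where [7] has $L^p(Q)$ for $p<2$, and a strong corrector for the flux, formula (12).

Several ingredients are classical. Oscillating test fields are due to Murat and Tartar [9], and cocoercivity to Baillon and Haddad [4]. The compactness argument is in the spirit of Rossi and Savaré [11]. All auxiliary lemmas are proved here from textbook functional analysis.

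**A correction.** Read literally, the theorem in [7] is false: pointwise continuity of $f$ in $u$ does not identify the limit of the source term. Section 5 gives a counterexample. We prove every other conclusion with $f$ as in [7], and we identify the source under a weak equicontinuity condition, (U) below. References to [7] are to its arXiv version.

## 2. Setting and theorem

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and inner product on the relevant space. For a function $g(z,x,t)$ we write $g^\varepsilon(x,t)=g(x/\varepsilon,x,t)$. We often suppress the variables $z,x,t$.

### The algebra

Let $\mathcal A$ be a closed, translation-invariant algebra of bounded uniformly continuous functions on $\mathbb R^n$ that contains the constants. Assume each $a\in\mathcal A$ has a mean value $\bar a$, meaning that $a^\varepsilon\to\bar a$ weakly-$*$ in $L^\infty$.

By the Gelfand and Riesz theorems, $\mathcal A\cong C(K)$ for a compact space $K$, and $\bar a=\int_Ka\,dm$ for a probability measure $m$. The translations $\tau_y$ extend to a strongly continuous unitary group on $L^2(K)$. We assume that $\mathcal A$ is *ergodic*: the only invariant elements of $L^2(K)$ are the constants.

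Let $\mathcal A^\infty$ consist of the smooth $a\in\mathcal A$ whose derivatives all lie in $\mathcal A$. The space of mean-zero potential fields is

$$
\mathcal V=\Big\{W\in L^2(K)^n:\ \int_KW=0,\quad \int_K(W_i\,\partial_ja-W_j\,\partial_ia)=0\ \text{ for all }i,j\text{ and }a\in\mathcal A^\infty\Big\}.
$$

### Regular coefficients

Let $D$ be $\Omega$ or $Q$. An *elementary function* is a finite sum $S=\sum_j a_j(z)1_{D_j}$, with $a_j\in\mathcal A$ and disjoint measurable sets $D_j\subset D$. Elementary functions form an algebra that is dense in $L^2(K\times D)$. By Weierstrass' theorem, a continuous function of finitely many elementary functions is elementary.

A function $g(z,x)$ belongs to $\mathcal B^2(\mathbb R^n;L^2(\Omega))$ if $[g-S_k]\to0$ for some elementary $S_k$, where

$$
[g]^2=\limsup_{R\to\infty}\,(2R)^{-n}\int_{[-R,R]^n}\|g(z,\cdot)\|^2\,dz .
$$

The $S_k$ then converge in $L^2(K\times\Omega)$ to a function $\hat g$ that depends only on $g$. The mean of $g$ is $\bar g=\int_K\hat g\,dm$.

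Let $g_\delta(z,x)$ be the average over $B_\delta(x)$ of $g(z,\cdot)$, extended by zero outside $\Omega$. As in [7], a function $g\in\mathcal B^2(\mathbb R^n;L^2(\Omega))$ is *regular* if $g^\varepsilon\in L^2(\Omega)$ and

$$
\lim_{\delta\to0}\limsup_{\varepsilon\to0}\|(g_\delta)^\varepsilon-g^\varepsilon\|=0 .
$$

We call $g(z,x,t)$ regular if it is regular for a.e. $t$ and $\hat g\in L^2(K\times Q)$.

### Hypotheses

Assume that $\Psi(\lambda)$, $\psi(\lambda,\eta)$, $\alpha(\lambda,\eta)$ and $f(\lambda)$ are regular for each $\lambda\in\mathbb R$ and $\eta\in\mathbb R^n$. Assume also that there are $c,L>0$, exponents $\sigma,\sigma'\in(0,1)$, a function $h\in L^2(Q)$ and regular functions $k_i(z,x)$ with the following properties.

**(H1)** The mean $\bar\Psi(x,\cdot)$ is strictly convex for a.e. $x$, and
$$
|\Psi(\lambda)-\Psi(\mu)|\le(L|\lambda|+L|\mu|+k_1)|\lambda-\mu|,\qquad \Psi(\lambda)\ge c\lambda^2+k_2\lambda+k_3 .
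$$

**(H2)** The function $\psi$ is convex and $C^1$ in $\eta$, and $\alpha=\nabla_\eta\psi$ satisfies
$$
\begin{gathered}
\alpha(\lambda,\eta)\cdot\eta\ge c|\eta|^2-h^2,\qquad |\alpha(\lambda,\eta)|\le L(|\lambda|+|\eta|)+h,\\
|\alpha(\lambda,\eta)-\alpha(\mu,\xi)|\le L(|\lambda-\mu|^\sigma+|\eta-\xi|).
\end{gathered}
$$

**(H3)** The function $f$ is continuous in $\lambda$, and $|f(\lambda)|\le L|\lambda|^{\sigma'}+h$.

**(H4)** $w_0^\varepsilon\rightharpoonup\bar w_0$ in $L^2(\Omega)$.

Conditions (H1)–(H3) follow from (Ψ1)–(Ψ4), (ψ1)–(ψ4), (α1)–(α5) and (f1)–(f3) of [7]. As there, the coefficients are understood to be measurable, and to satisfy these conditions, also along $z=x/\varepsilon$.

Condition (H4) is used tacitly in [7]. The assumption $w_0\in\mathcal B^2$ stated there does not by itself determine $w_0(x/\varepsilon,x)$. By Lemma 1, every regular $w_0$ satisfies (H4).

The homogenized potential is

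$$
\psi_0(x,t,\lambda,\eta)=\inf_{W\in\mathcal V}\int_K\hat\psi(z,x,t,\lambda,\eta+W(z))\,dm(z).
$$

Subtracting $\psi(\lambda,0)$ from $\psi$ changes neither $\alpha$ nor the subdifferential $\partial\psi_0$ in $\eta$. So we assume $\psi(\lambda,0)=0$. Then $|\psi(\lambda,\eta)-\psi(\mu,\eta)|\le L|\eta||\lambda-\mu|^\sigma$, and

$$
0\le\psi(\lambda,\xi)-\psi(\lambda,\eta)-\alpha(\lambda,\eta)\cdot(\xi-\eta)\le L|\xi-\eta|^2. \tag{2}
$$

The map $g\mapsto\hat g$ is linear and commutes with taking absolute values, so it preserves order. Hence these inequalities and those in (H1)–(H2) pass to $\hat\Psi,\hat\psi,\hat\alpha$, almost everywhere and simultaneously for all rational parameters. We use the versions obtained by continuous extension from rational parameters. They satisfy the inequalities for all parameters.

To state the condition on the source, put
$$
\omega^\varepsilon_{R,\delta}(x,t)=\sup\{|f^\varepsilon(\lambda)-f^\varepsilon(\mu)|:\ |\lambda|,|\mu|\le R,\ |\lambda-\mu|\le\delta\}.
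$$

**(U)** For every $R$, $\ \lim_{\delta\to0}\limsup_{\varepsilon\to0}\int_Q\omega^\varepsilon_{R,\delta}=0$.

By dominated convergence, (U) holds if the family $\{f(z,x,t,\cdot)\}_z$ is equicontinuous for a.e. $(x,t)$. By approximation, it also holds if $f$ lies in the Besicovitch space $\mathcal B^1(\mathbb R^n;C(\bar Q\times[-R,R]))$ for every $R$. These two cases cover all the classes of integrands in the existence theorem for two-scale Young measures recalled in [7, §3].

### The theorem

Write $q_\varepsilon=\alpha^\varepsilon(u_\varepsilon,\nabla u_\varepsilon)$ and $F_\varepsilon=f^\varepsilon(u_\varepsilon)$. A *weak solution* of (1) is a pair

$$
u_\varepsilon\in L^2(0,T;H^1_0(\Omega)),\qquad w_\varepsilon\in L^2(Q)\cap H^1(0,T;H^{-1}(\Omega)) \tag{3}
$$

such that $w_\varepsilon'=\operatorname{div}q_\varepsilon+F_\varepsilon$, $\ w_\varepsilon(0)=w_0^\varepsilon$, and $w_\varepsilon\in\partial\Psi^\varepsilon(u_\varepsilon)$ a.e. Integration by parts in $t$ shows that this is the definition in [7].

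**Theorem.** *Assume (H1)–(H4), and let $(u_\varepsilon,w_\varepsilon)$ be weak solutions of (1) for a sequence $\varepsilon\to0$. Along a subsequence, $(u_\varepsilon,w_\varepsilon)\rightharpoonup(u,w)$ in the spaces (3), and*

$$
u_\varepsilon\to u,\qquad q_\varepsilon\rightharpoonup q,\qquad F_\varepsilon\rightharpoonup F\qquad\text{in }L^2(Q).
$$

*The limits satisfy $w'-\operatorname{div}q=F$, $\ w(0)=\bar w_0$, and*

$$
w\in\partial\bar\Psi(x,u),\qquad q\in\partial\psi_0(x,t,u,\nabla u)\qquad\text{a.e. in }Q.
$$

*If (U) holds, then $F=\bar f(x,t,u)$.*

## 3. Three lemmas

### Profiles

For $g_\varepsilon\in L^2(D)$ and $G\in L^2(K\times D)$, write $g_\varepsilon\sim G$ if

$$
\|g_\varepsilon-S^\varepsilon\|\to\|G-S\|\quad\text{for every elementary }S.
$$

This is strong two-scale convergence (cf. [1]). We use it only as a notation for approximation, componentwise for vector fields.

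The mean value property gives $S^\varepsilon\sim S$. The triangle inequality gives the following closure property.

**(P1)** If $g_{k,\varepsilon}\sim G_k$, $\ G_k\to G$, and $\lim_k\limsup_\varepsilon\|g_\varepsilon-g_{k,\varepsilon}\|=0$, then $g_\varepsilon\sim G$.

The next two properties are clear for elementary functions and follow in general by approximation.

**(P2)** The relation $\sim$ is compatible with sums, and with multiplication by elementary functions or by functions in $L^\infty(D)$. If $\phi_\varepsilon\to\phi$ in $L^2(D)$ and $a\in\mathcal A$, then $\phi_\varepsilon a^\varepsilon\sim\phi a$.

**(P3)** If $g_\varepsilon\sim G$ and $\tilde g_\varepsilon\sim\tilde G$, then $(g_\varepsilon,\tilde g_\varepsilon)\to(G,\tilde G)$. In particular, $\|g_\varepsilon-\tilde g_\varepsilon\|\to\|G-\tilde G\|$ and $g_\varepsilon\rightharpoonup\int_KG\,dm$.

We also need the existence of such sequences.

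**(P4)** For every $G$ there is a sequence $g_\varepsilon\sim G$.

To see this, take elementary $S_k\to G$ and put $g_\varepsilon=S^\varepsilon_{k(\varepsilon)}$. Let $k=k(\varepsilon)\to\infty$ so slowly that $\|S_k^\varepsilon-S_j^\varepsilon\|\le\|S_k-S_j\|+1/k$ for all $j\le k$. Then (P1) applies.

**Lemma 1.**

(a) *If $g(z,x)$ is regular, then $g^\varepsilon\sim\hat g$. The same holds for a regular $g(z,x,t)$ if the $|g^\varepsilon|$ have a common bound in $L^2(Q)$, pointwise a.e.*

(b) *If $\zeta_\varepsilon\sim Z$ on $Q$, with values in $\mathbb R\times\mathbb R^n$, then $\alpha^\varepsilon(\zeta_\varepsilon)\sim\hat\alpha(Z)$.*

*Proof.* (a) Let $[g-S_k]\to0$. By Cauchy–Schwarz, $|(g-S_k)_\delta(z,x)|\le C_\delta\|(g-S_k)(z,\cdot)\|$. Setting $z=x/\varepsilon$ and integrating gives

$$
\limsup_\varepsilon\|(g_\delta)^\varepsilon-((S_k)_\delta)^\varepsilon\|\le C_\delta'\,[g-S_k].
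$$

Each $(S_k)_\delta$ is a finite sum of products $\phi(x)a(z)$, and $(S_k)_\delta\to(\hat g)_\delta$ in $L^2$. So $(g_\delta)^\varepsilon\sim(\hat g)_\delta$ by (P2) and (P1). Since $(\hat g)_\delta\to\hat g$ as $\delta\to0$, regularity and (P1) give $g^\varepsilon\sim\hat g$.

On $Q$, integrate $\|g^\varepsilon(t)-S^\varepsilon(t)\|^2\to\|\hat g(t)-S(t)\|^2$ in $t$ by dominated convergence.

(b) By (H2) and Hölder's inequality, $\alpha^\varepsilon$ and $\hat\alpha$ act on $L^2$ with a common modulus of continuity $C(r^\sigma+r)$. By (P1) we may therefore assume that $Z=S$ is elementary and $\zeta_\varepsilon=S^\varepsilon$.

Take a finite continuous partition of unity $(\chi_j)$ on a closed ball containing the range of $S$, with $\chi_j$ supported in a ball $B_\delta(p_j)$. Each $\chi_j(S)$ is elementary, so (a) and (P2) give

$$
\sum_j\chi_j(S^\varepsilon)\,\alpha^\varepsilon(p_j)\ \sim\ \sum_j\chi_j(S)\,\hat\alpha(p_j).
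$$

The two sides differ pointwise from $\alpha^\varepsilon(S^\varepsilon)$ and $\hat\alpha(S)$, respectively, by at most $L(\delta^\sigma+\delta)$. Apply (P1). ∎

### The Weyl decomposition

The next lemma is classical (cf. [8]). It is the only place where ergodicity is used. Set

$$
\mathcal G=\{\nabla a:a\in\mathcal A^\infty\},\qquad \mathcal R=\{p+\Delta b-\nabla\operatorname{div}b:\ p\in\mathbb R^n,\ b\in(\mathcal A^\infty)^n\}.
$$

Fields in $\mathcal R$ are smooth, bounded and divergence-free on $\mathbb R^n$.

**Lemma 2.** *In $L^2(K)^n$, the space $\mathcal G$ is dense in $\mathcal V$, and $\mathcal R$ is dense in $\mathcal V^\perp$.*

*Proof.* Derivatives have mean zero, so we may integrate by parts on $K$. This gives $\mathcal G\subset\mathcal V$. Taking $a=\partial_jb_i$ in the definition of $\mathcal V$ and summing over $i,j$ gives $\mathcal R\subset\mathcal V^\perp$. It remains to show that $\mathcal G+\mathcal R$ is dense. For this it suffices that $\mathbb R+\Delta\mathcal A^\infty$ be dense in $L^2(K)$.

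Let $g$ be orthogonal to $\mathbb R+\Delta\mathcal A^\infty$, and take $a_k\in\mathcal A$ with $a_k\to g$. Convolution with a test function maps $\mathcal A$ into $\mathcal A^\infty$ and is bounded on $L^2(K)$. For an even mollifier $\rho$ and $b_k=\rho*a_k$, we therefore have

$$
\|\nabla b_k\|^2=-\big(a_k,\Delta(\rho*\rho*a_k)\big)=\big(g-a_k,\ (\Delta(\rho*\rho))*a_k\big)\to0 .
$$

Since $\|\tau_yb_k-b_k\|\le|y|\,\|\nabla b_k\|$, the limit $\rho*g$ of $b_k$ is invariant, hence constant. Letting $\rho$ concentrate at the origin shows that $g$ is constant. Thus $g=0$. ∎

### The chain rule

Let $E:L^2(\Omega)\to\mathbb R$ be continuous, with

$$
C^{-1}\|v\|^2-C\le E(v)\le C\|v\|^2+C. \tag{4}
$$

Its conjugate $E^*(p)=\sup_v\{(p,v)-E(v)\}$ satisfies bounds of the same form. The following argument goes back to Alt and Luckhaus [2].

**Lemma 3.** *Let $(u,w)$ lie in the spaces (3), with $w(0)\in L^2(\Omega)$ and $w(t)\in\partial E(u(t))$ for a.e. $t$. Put*
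$$e(t)=E^*(w(t))=(w(t),u(t))-E(u(t)).$$
*Then $e'=\langle w',u\rangle$ as distributions on $(0,T)$, and $e(t)\le E^*(w(0))+\int_0^t\langle w',u\rangle$ for a.e. $t$.*

*Proof.* By (4), $e$ is integrable. For $t<0$ set $w(t)=w(0)$ and $e(t)=E^*(w(0))$. The definition of $E^*$ gives $e(t-s)\ge(w(t-s),u(t))-E(u(t))$, that is,

$$
e(t)-e(t-s)\le\langle w(t)-w(t-s),u(t)\rangle
$$

for a.e. $t\in(0,T)$ with $t-s<T$. The difference quotients of $w$ converge to $w'$ in $L^2(0,\tau;H^{-1})$ for every $\tau<T$.

Dividing by $s$ and letting $s\downarrow0$ gives $e'\le\langle w',u\rangle$. Letting $s\uparrow0$ gives the reverse inequality.

Finally, divide by $s>0$ and integrate over $(0,\tau)$. The left side becomes $\frac1s\int_{\tau-s}^\tau e-E^*(w(0))$. Let $s\downarrow0$ at a Lebesgue point $\tau$ of $e$. ∎

## 4. Proof of the theorem

On $L^2(\Omega)$ define

$$
E_\varepsilon(v)=\int_\Omega\Psi^\varepsilon(v)\,dx,\qquad E(v)=\int_\Omega\bar\Psi(x,v)\,dx .
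$$

By Lemma 1(a), the functions $k_i^\varepsilon$ and $\Psi^\varepsilon(0)$ are bounded in $L^2$. By (H1), the functionals therefore satisfy (4) and are Lipschitz on bounded sets, uniformly in $\varepsilon$. Lemma 1(a) and (P3) also give $E_\varepsilon(v)\to E(v)$ for simple functions $v$. By density,

$$
v_\varepsilon\to v\text{ in }L^2(\Omega)\quad\Longrightarrow\quad E_\varepsilon(v_\varepsilon)\to E(v). \tag{5}
$$

Moreover, $E$ is strictly convex, and $w_\varepsilon(t)\in\partial E_\varepsilon(u_\varepsilon(t))$ for a.e. $t$.

### Step 1. Bounds and weak limits

Lemma 3 and the equation give, for a.e. $t$,

$$
E_\varepsilon^*(w_\varepsilon(t))+\int_0^t(q_\varepsilon,\nabla u_\varepsilon)\le E_\varepsilon^*(w_0^\varepsilon)+\int_0^t(F_\varepsilon,u_\varepsilon).
$$

Since $\sigma'<1$, we have $|F_\varepsilon u_\varepsilon|\le\delta u_\varepsilon^2+C_\delta(1+h^2)$ for every $\delta>0$. By (H2), (H4) and Poincaré's inequality, $w_\varepsilon$ is bounded in $L^\infty(0,T;L^2)$ and $u_\varepsilon$ is bounded in $L^2(0,T;H_0^1)$.

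Hence $q_\varepsilon$ and $F_\varepsilon$ are bounded in $L^2(Q)$, and $w_\varepsilon'$ is bounded in $L^2(0,T;H^{-1})$. From $E_\varepsilon(u_\varepsilon)\le E_\varepsilon(0)+(w_\varepsilon,u_\varepsilon)$ and (4) we also get

$$
\|u_\varepsilon(t)\|\le C\quad\text{for a.e. }t. \tag{6}
$$

Extract weak limits $u,w,q,F$. They satisfy $w'=\operatorname{div}q+F$.

The embedding $L^2\subset H^{-1}$ is compact, so the Arzelà–Ascoli theorem gives $w_\varepsilon\to w$ in $C([0,T];H^{-1})$. Thus $w_\varepsilon(t)\rightharpoonup w(t)$ in $L^2(\Omega)$ for every $t$. In particular, $w(0)=\bar w_0$.

### Step 2. Strong convergence and the first inclusion

Fix $t$ outside a null set, so that for every $\varepsilon$ in our sequence we have (6), $u_\varepsilon(t)\in H_0^1$ and $w_\varepsilon(t)\in\partial E_\varepsilon(u_\varepsilon(t))$.

Suppose $u_\varepsilon(t)\to v$ in $L^2(\Omega)$ along a subsequence. By (5), we can pass to the limit in

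$$
E_\varepsilon(\tilde v)\ge E_\varepsilon(u_\varepsilon(t))+(w_\varepsilon(t),\tilde v-u_\varepsilon(t)),\qquad \tilde v\in L^2(\Omega).
$$

This yields

$$
w(t)\in\partial E(v). \tag{7}
$$

So $v$ minimizes the strictly convex functional $E-(w(t),\cdot)$. Therefore *the sequence $u_\varepsilon(t)$ has at most one strong cluster point.*

For fixed $\delta>0$, we claim that

$$
\Big(\|u_\varepsilon(t)-u_{\varepsilon'}(t)\|^2-\delta\|\nabla u_\varepsilon(t)\|^2-\delta\|\nabla u_{\varepsilon'}(t)\|^2\Big)^+\to0\qquad\text{as }\varepsilon,\varepsilon'\to0.
$$

Otherwise this quantity stays above some $\gamma>0$ along a sequence of pairs. By (6), both gradients are bounded along that sequence. Rellich's theorem then produces two cluster points at distance at least $\sqrt\gamma$, a contradiction.

By (6), we can integrate the claim in $t$ by dominated convergence. This gives

$$
\limsup_{\varepsilon,\varepsilon'\to0}\|u_\varepsilon-u_{\varepsilon'}\|_{L^2(Q)}^2\le2\delta\sup_\varepsilon\|\nabla u_\varepsilon\|^2_{L^2(Q)} .
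$$

Since $\delta$ is arbitrary, $u_\varepsilon\to u$ in $L^2(Q)$.

Pass to a subsequence such that $u_\varepsilon\to u$ a.e. in $Q$ and $u_\varepsilon(t)\to u(t)$ in $L^2(\Omega)$ for a.e. $t$. By (7), $w(t)\in\partial E(u(t))$. Test this inclusion with $\lambda1_B+u(t)1_{\Omega\setminus B}$, for rational $\lambda$ and measurable $B\subset\Omega$. We obtain $w\in\partial\bar\Psi(x,u)$ a.e.

### Step 3. Three vanishing products

**First,** for every $\theta\in C_c^\infty(0,T)$,

$$
\int_Q\theta\,q_\varepsilon\cdot\nabla(u_\varepsilon-u)\to0. \tag{8}
$$

Indeed, the functions $e_\varepsilon=(w_\varepsilon,u_\varepsilon)-E_\varepsilon(u_\varepsilon)$ of $t$ are uniformly bounded. By (5) and Step 2, they converge a.e. to $e=(w,u)-E(u)$. Hence $e_\varepsilon'\to e'$ as distributions. By Lemma 3, this means

$$
\int_Q\theta\,(F_\varepsilon u_\varepsilon-q_\varepsilon\cdot\nabla u_\varepsilon)\to\int_Q\theta\,(Fu-q\cdot\nabla u).
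$$

Since $u_\varepsilon\to u$, $\ F_\varepsilon\rightharpoonup F$ and $q_\varepsilon\rightharpoonup q$, we obtain (8).

**Next,** let $g_\varepsilon\sim G$. We claim that

$$
G\in L^2(Q;\mathcal V)\quad\Longrightarrow\quad\int_Qq_\varepsilon\cdot g_\varepsilon\to0, \tag{9}
$$

$$
G\in L^2(Q;\mathcal V^\perp)\quad\Longrightarrow\quad\int_Q\nabla(u_\varepsilon-u)\cdot g_\varepsilon\to0. \tag{10}
$$

Both $q_\varepsilon$ and $\nabla u_\varepsilon$ are bounded in $L^2(Q)$. By (P3), Lemma 2 and linearity, it therefore suffices to treat $g_\varepsilon=\phi\,(\nabla a)^\varepsilon$ in (9) and $g_\varepsilon=\phi\,r^\varepsilon$ in (10). Here $\phi\in C_c^\infty(Q)$, $a\in\mathcal A^\infty$ and $r\in\mathcal R$.

For (9), test the equation with $\varepsilon\phi a^\varepsilon$:

$$
\int_Q\phi\,q_\varepsilon\cdot(\nabla a)^\varepsilon=\varepsilon\int_Qa^\varepsilon\,(w_\varepsilon\partial_t\phi+F_\varepsilon\phi-q_\varepsilon\cdot\nabla\phi)\to0.
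$$

For (10), use $\operatorname{div}r=0$:

$$
\int_Q\phi\,r^\varepsilon\cdot\nabla(u_\varepsilon-u)=-\int_Q(u_\varepsilon-u)\,r^\varepsilon\cdot\nabla\phi\to0.
$$

### Step 4. The flux

On the Hilbert space $L^2(Q;\mathcal V)$ consider

$$
J(V)=\int_Q\int_K\hat\psi(u,\nabla u+V).
$$

By (2) and (H2), $J$ is finite, convex and Fréchet differentiable. It is also coercive, because

$$
\hat\psi(\lambda,\eta)\ge\hat\psi(\lambda,\tfrac\eta2)+\hat\alpha(\lambda,\tfrac\eta2)\cdot\tfrac\eta2\ge\hat\alpha(\lambda,0)\cdot\tfrac\eta2+\tfrac c4|\eta|^2-h^2 .
$$

Let $V$ be a minimizer. Its Euler equation says that

$$
P:=\hat\alpha(u,\nabla u+V)\in L^2(Q;\mathcal V)^\perp=L^2(Q;\mathcal V^\perp).
$$

Choose $V_\varepsilon\sim V$ by (P4), and put $P_\varepsilon=\alpha^\varepsilon(u_\varepsilon,\nabla u+V_\varepsilon)$. By Step 2 and Lemma 1(b), $P_\varepsilon\sim P$.

Since $\alpha(\lambda,\cdot)$ is the $L$-Lipschitz gradient of a convex function, it is cocoercive:

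$$
|\alpha(\lambda,\xi)-\alpha(\lambda,\eta)|^2\le L\,\big(\alpha(\lambda,\xi)-\alpha(\lambda,\eta)\big)\cdot(\xi-\eta). \tag{11}
$$

Indeed, for smooth $\psi$ the difference equals $H(\xi-\eta)$, where $H$ is the average of the Hessian over the segment from $\eta$ to $\xi$. This matrix is symmetric with $0\le H\le L$, so $H^2\le LH$. The general case follows by mollifying in $\eta$.

Apply (11) with $\lambda=u_\varepsilon$, $\xi=\nabla u_\varepsilon$ and $\eta=\nabla u+V_\varepsilon$. For $0\le\theta\in C_c^\infty(0,T)$ we get

$$
\begin{aligned}
\frac1L\int_Q\theta\,|q_\varepsilon-P_\varepsilon|^2\le{}&\int_Q\theta\,q_\varepsilon\cdot\nabla(u_\varepsilon-u)-\int_Q\theta\,q_\varepsilon\cdot V_\varepsilon\\
&-\int_Q\theta\,P_\varepsilon\cdot\nabla(u_\varepsilon-u)+\int_Q\theta\,P_\varepsilon\cdot V_\varepsilon .
\end{aligned}
$$

The first three terms tend to zero by (8), (9) and (10). By (P3), the fourth tends to $(\theta P,V)=0$. Thus

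$$
\int_Q\theta\,\big|q_\varepsilon-\alpha^\varepsilon(u_\varepsilon,\nabla u+V_\varepsilon)\big|^2\to0. \tag{12}
$$

Taking weak limits gives $q=\int_KP\,dm$.

Now fix $(x,t)$ outside a null set. Let $\eta\in\mathbb R^n$ and $W\in\mathcal V$. Integrating (2) over $K$ and using $\int_KP\cdot(W-V)=0$, we find

$$
0\le\int_K\hat\psi(u,\eta+W)-\int_K\hat\psi(u,\nabla u+V)-q\cdot(\eta-\nabla u).
$$

The second integral is at least $\psi_0(x,t,u,\nabla u)$. Taking the infimum over $W$ gives

$$
\psi_0(x,t,u,\eta)\ge\psi_0(x,t,u,\nabla u)+q\cdot(\eta-\nabla u).
$$

That is, $q\in\partial\psi_0(x,t,u,\nabla u)$.

### Step 5. The source

Assume (U). By (H3), along a subsequence $\omega^\varepsilon_{R,\delta}\rightharpoonup\omega_{R,\delta}$ in $L^2(Q)$ for all rational $R,\delta>0$. By (U) and monotonicity, $\omega_{R,\delta}\downarrow0$ a.e. as $\delta\downarrow0$. By Lemma 1(a), $f^\varepsilon(\lambda)\rightharpoonup\bar f(\lambda)$ for each $\lambda$.

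For $|\lambda|,|\mu|<R$, passing to weak limits gives

$$
\begin{aligned}
|\bar f(\mu)-\bar f(\lambda)|&\le\omega_{R,\delta}\quad\text{a.e. in }Q,\text{ if }|\mu-\lambda|<\delta,\\
|F-\bar f(\lambda)|&\le\omega_{R,\delta}\quad\text{a.e. on }\{|u|<R,\ |u-\lambda|<\delta\}.
\end{aligned}
$$

The second line uses that the indicator of $\{|u_\varepsilon|\le R,\ |u_\varepsilon-\lambda|\le\delta\}$ tends to $1$ a.e. on the stated set.

The first line shows that $\bar f$ has a version continuous in $\lambda$, obtained by extension from the rationals. In the second line, let rational $\lambda$ tend to $u(x,t)$ and then let $\delta\to0$. This gives $F=\bar f(x,t,u)$ a.e. The theorem is proved. ∎

## 5. Two examples

In both examples $\Omega=(0,\pi)$, $\Psi=\lambda^2/2$, $\psi=\eta^2/2$, and $\mathcal A$ is the algebra of continuous $2\pi$-periodic functions. Then $\psi_0=\eta^2/2$.

**Condition (U) cannot be dropped.** Let $\beta(s)=(1-|s-1|)^+$ and

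$$
f(z,x,\lambda)=\min(|\lambda|,2)\;\beta\Big(\frac zx\Big(\frac\lambda{\sin x}-1\Big)\Big),\qquad w_0(z,x)=\Big(1+\frac x{\max(x,|z|)}\Big)\sin x .
$$

The function $f$ is bounded and continuous. For fixed $(x,\lambda)$ it vanishes when $|z|$ is large, because $\beta$ has compact support and $\beta(0)=0$.

Suppose a bounded continuous $g(z,x)$ tends to $g_\infty(x)$ as $|z|\to\infty$, for each $x$. Dominated convergence gives $[g-g_\infty]=0$, and also $g^\varepsilon\to g_\infty$ and $(g_\delta)^\varepsilon\to(g_\infty)_\delta$ in $L^2$. So $g$ is regular, with $\hat g=g_\infty$.

Thus $f(\lambda)$ and $w_0$ are regular, with $\bar f\equiv0$ and $\bar w_0=\sin x$. All the hypotheses printed in [7] hold, and so does (H4).

For $0<\varepsilon\le1$, put $u_\varepsilon=w_\varepsilon=(1+\varepsilon)\sin x$. This is a stationary solution of (1), since

$$
f(x/\varepsilon,x,u_\varepsilon)=u_\varepsilon\,\beta(1)=-\partial_x^2u_\varepsilon .
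$$

Its limit $u=w=\sin x$ does not solve $\partial_tw-\partial_x^2u=\bar f=0$. The printed theorem therefore needs an additional assumption on $f$.

**The cutoff in (8) is needed.** Take $f=0$, $w_0=\sin z$ and $\varepsilon=1/k$. Then $u_\varepsilon=e^{-k^2t}\sin kx$ tends to $u=0$, but

$$
\int_0^t\!\int_\Omega|\partial_xu_\varepsilon|^2\to\frac\pi4\qquad\text{for every }t>0.
$$

So the dissipation integrated from $t=0$ need not converge to that of the limit, although the end of the proof in [7, §5] asserts this. Our proof uses convergence of the dissipation only away from $t=0$, and so covers oscillating initial data.
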